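\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}
\newtheorem{cor}{\sc Corollary}
\theoremstyle{definition}
\newtheorem{rem}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\nab}{\nabla}
\newcommand{\GV}{G^{\alpha}_{\mathrm V}}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\Large\bfseries Navier--Stokes equations and forward-backward SDEs\\
on the diffeomorphism group of a torus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruzeiro and Shamarova showed that strong solutions of the periodic
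Navier--Stokes equations correspond to solutions of a system of
forward-backward stochastic differential equations (FBSDEs) on the group of
volume-preserving diffeomorphisms. We give a short, self-contained proof of
both directions. One It\^o formula produces a solution of the FBSDEs, and the
same formula, with Gronwall's lemma, shows that there is no other. We also
remove the small-time restriction from the converse.
\end{abstract}

\section{Introduction}

The velocity $u$ of an incompressible fluid of viscosity $\nu>0$ obeys
\[
\partial_t u+(u,\nab)u=\nu\Delta u-\nab p,\qquad \dv u=0 .
\]
Set $y(s)=-u(T-s)$ and reverse time in the pressure. The initial value problem
then becomes the backward Navier--Stokes problem
\begin{equation}\label{ns}
y(s)=h+\int_s^T\bigl[\nab p(r)+(y(r),\nab)y(r)+\nu\Delta y(r)\bigr]dr,
\qquad \dv y(s)=0 .
\end{equation}

Following Arnold's description of fluid motion \cite{Arnold}, Cruzeiro and
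Shamarova \cite{CS} attached to \eqref{ns} a system of FBSDEs. Its unknowns are
a random volume-preserving diffeomorphism $Z_s$ of the torus, its drift $Y_s$,
and a martingale integrand $X_s$. Their main result has two halves. A strong
solution $y$ of \eqref{ns} gives a solution of the FBSDEs with
$Y_s=y(s)\circ Z_s$ \cite[Theorem~6]{CS}. Conversely, if $T$ is small and the
FBSDEs can be solved from every initial time, then $Y_s$ has this form for a
deterministic $y$ which solves \eqref{ns} \cite[Theorem~8]{CS}. These are
Theorems~\ref{direct} and~\ref{converse} below. Theorem~\ref{long} adds that
$T$ need not be small and that one initial time is enough. The text is written
for two dimensions, and the appendix covers the $n$-dimensional torus.

In \cite{CS}, the process $Z$ is taken from the theory of SDEs on Hilbert
manifolds, and the backward equation is treated by martingale representation.
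The converse is a chain of seven lemmas, partly modelled on Delarue
\cite{Delarue}. There $y(t)$ is defined as the initial value of $Y$ for the
system started at time $t$. One then shows that it is deterministic, that it is
continuous in $H^2$ (by differentiating the FBSDEs twice in space), that it is
compatible with restarting the system, and that it is differentiable in $t$.

We argue in the opposite order. A contraction gives a local solution $y$ of
\eqref{ns} with its own pressure $q$. For any solution of the FBSDEs, the
difference $D=Y-y\circ Z$ satisfies a linear backward equation with zero
terminal value and forcing $\nab(p-q)\circ Z$. Since $Z$ preserves volume, this
forcing is orthogonal to $D$ in $L_2$. Gronwall's lemma gives $D=0$, and then
$\nab p=\nab q$. This one estimate replaces the whole chain. The process $Z$ is
constructed directly. Our tools are It\^o's formula, Picard iteration and the
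Sobolev inequalities; no result of \cite{CS} and no theorem on stochastic flows
is used.

The ingredients have well-known sources. Comparing $Y$ with the solution of a
PDE along the forward process is the uniqueness argument in the four step
scheme of Ma, Protter and Yong \cite{MPY}. We carry it out in $L_2$, where the
pressure cancels as it does in weak-strong uniqueness proofs \cite{Serrin}.
Solving an SDE on the diffeomorphism group near the identity, and composing the
pieces between exit times, goes back to Elworthy \cite{Elworthy} and Baxendale
\cite{Baxendale}. Lemma~\ref{comp} is a form of the composition lemmas in
\cite{EM}, the covariance identity of Lemma~\ref{noise} is found in
\cite{CC,CS}, and Lemma~\ref{local} is the classical argument of Fujita and
Kato \cite{FK}. Related forward-backward systems have been studied for the
Burgers equation \cite{CS2}, in the whole space \cite{FR,DQT,CCQ}, and on
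manifolds \cite{CCYZ}. We have not found the present proof of the converse in
the literature.

\section{The diffeomorphism group of the 2D torus}

Let $\T^2=\R^2/2\pi\Z^2$, and fix an integer $\al>2$. We write $H^m$ for the
Sobolev space of scalar, vector or matrix functions on $\T^2$, $\|\cdot\|_m$
for its norm, and $\langle\cdot,\cdot\rangle$ for the $L_2$ product. For a
vector field $f$, $\nab f$ is the Jacobian matrix, so $(u,\nab)f=(\nab f)u$.
We use the embedding $H^{\al-1}\subset C^0$ and the standard inequalities
\begin{align}
\|ab\|_m&\le C\|a\|_m\|b\|_{\al-1}, && 0\le m\le\al-1,\label{prod}\\
\|ab\|_m&\le C\bigl(\|a\|_\infty\|b\|_m+\|a\|_m\|b\|_\infty\bigr),
&& m\ge0,\label{moser}
\end{align}
see \cite[Chapter~13]{Taylor}. In particular $H^\al$ is an algebra.

Let $e$ be the identity of $\R^2$. Let $G^\al$ be the set of those
$g\in e+H^\al$ which are $C^1$-diffeomorphisms of $\R^2$, and let $\GV$ be its
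subset defined by $\det\nab g=1$. These maps are the lifts of the
diffeomorphisms of $\T^2$ homotopic to the identity, and a continuous path
starting at the identity meets no others. The tangent space $T_g\GV$ consists
of the fields $f\circ g$ with $f\in H^\al$, $\dv f=0$ \cite{EM}.

\begin{lem}\label{comp}
Every $g_0\in G^\al$ is the centre of a closed ball $B$ of $e+H^\al$,
contained in $G^\al$, such that for some $K\ge1$ and all $g,g'\in B$
\[
\|f\circ g\|_\al\le K\|f\|_\al,\qquad
\|f\circ g-f\circ g'\|_\al\le K\|f\|_{\al+1}\|g-g'\|_\al .
\]
The map $(f,g)\mapsto f\circ g$ is continuous from $H^\al\times G^\al$ to
$H^\al$, and $G^\al$ is closed under composition.
\end{lem}

\begin{proof}
If $B$ is small, then every $g=(e+(g-g_0)\circ g_0^{-1})\circ g_0$ in $B$ is a
diffeomorphism, and $|\det\nab g|$ is bounded below on $B$. A change of
variables gives $\|f\circ g\|_0\le C\|f\|_0$. For smooth $f$ and $m<\al$,
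\eqref{prod} gives
\[
\|\nab(f\circ g)\|_m\le C\|\nab f\circ g\|_m\|\nab g\|_{\al-1}.
\]
The first bound follows by induction on $m$ and density. The second follows
from the first, from the algebra property, and from
\[
f\circ g-f\circ g'=\int_0^1\bigl[\nab f\circ(ag+(1-a)g')\bigr](g-g')\,da .
\]
Continuity follows from the two bounds on approximating $f$ by smooth
functions. Finally, $g_1\circ g=g+(g_1-e)\circ g$.
\end{proof}

We next describe the noise, which is that of \cite{CS}. Fix $N\ge0$. Let
$\Z_2^+$ contain exactly one vector from each pair $\pm k$ in
$\Z^2\setminus\{0\}$, and put $\bar k=(k_2,-k_1)$. Denote by
$\sg_1,\dots,\sg_d$ the vector fields
\[
\epsilon\,(1,0),\quad \epsilon\,(0,1),\quad
\frac{\epsilon\cos(k\cdot\te)}{|k|^{\al+1}}\,\bar k,\quad
\frac{\epsilon\sin(k\cdot\te)}{|k|^{\al+1}}\,\bar k
\qquad(k\in\Z_2^+,\ |k|\le N).
\]
Here $\epsilon>0$ is defined by $\epsilon^2(1+\frac12c_N)=2\nu$, where
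$c_N=\sum_{k\in\Z_2^+,\,|k|\le N}|k|^{-2\al}$.

\begin{lem}\label{noise}
We have $\sum_j\sg_j\sg_j^\tp=2\nu I$. For each $j$ and each $a\in\R$,
$\det(I+a\nab\sg_j)=1$ and $(\nab\sg_j)\sg_j=0$.
\end{lem}

\begin{proof}
Since $\cos^2+\sin^2=1$, the sum equals $\epsilon^2(I+S)$ with
\[
S=\tfrac12\sum_{k\in\Z^2,\ 0<|k|\le N}|k|^{-2\al}\bigl(I-|k|^{-2}kk^\tp\bigr).
\]
The matrix $S$ commutes with permutations and sign changes of the coordinates,
so it is scalar, and its trace is $c_N$. The other claims hold because
$\nab\sg_j$ is a multiple of $\bar kk^\tp$ and $k\cdot\bar k=0$.
\end{proof}

\section{The FBSDEs on the group of diffeomorphisms}

Let $W^1,\dots,W^d$ be independent Brownian motions with respect to a
filtration $(\F_s)$ satisfying the usual conditions, for instance their
augmented natural filtration. Let $h\in H^{\al+1}$ be divergence-free, and let
the pressure $p$ be a Borel function of time with values in $H^{\al+1}$. The
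FBSDEs on $[t,T]$ are
\begin{align}
Z_s&=e+\int_t^sY_r\,dr+\sum_j\int_t^s\sg_j\circ Z_r\,dW^j_r,\label{fwd}\\
Y_s&=h\circ Z_T+\int_s^T\nab p(r)\circ Z_r\,dr-\sum_j\int_s^TX^j_r\,dW^j_r .
\label{bwd}
\end{align}
The symbol $\circ$ always means composition. A \emph{solution} is a
progressively measurable triple $(Z,Y,X)$ such that $Z$ is continuous in $\GV$,
$Y$ is continuous in $H^\al$, the integrals exist in $H^\al$ as Bochner and
It\^o integrals, the equations hold, and
\begin{equation}\label{int}
\E\int_t^T\sum_j\|X^j_r\|_0^2\,dr<\infty .
\end{equation}
As in \cite[Assumption~1]{CS}, a \emph{strong solution} of \eqref{ns} is a
solution whose velocity and pressure are continuous functions of time with
values in $H^{\al+1}$.

\begin{rem}
Condition \eqref{int} is implicit in \cite{CS}, where the stochastic integral
in \eqref{bwd} is treated as a square-integrable martingale. Without such a
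condition the converse is false. Take $N=0$, $h=0$, $p=0$. The local martingale
$1+\int_t^s(T-r)^{-1/2}dW^1_r$ hits zero before time $T$; let $m_s$ be this
process stopped at that moment. Then $Y_s=(m_s,0)$ satisfies
\eqref{fwd}--\eqref{bwd}, with $Z_s$ a translation. But $Y_t=(1,0)$, whereas
\eqref{ns} conserves the spatial mean.
\end{rem}

\begin{rem}
In \cite{CS}, equation \eqref{fwd} is also read as an It\^o equation on the
manifolds $G^\al$ and $\GV$, in the sense of \cite{BD}, for the Levi-Civita
connection of the $L_2$ metric. Such an equation is a Stratonovich equation
whose drift is corrected by the covariant derivatives of the fields
$g\mapsto\sg_j\circ g$ along themselves. On $G^\al$ the connection is the flat
one of $e+H^\al$, and these derivatives are $((\nab\sg_j)\sg_j)\circ g=0$. On
$\GV$ they are the projections of the same vectors, so they vanish too. All
the readings therefore have the same $\GV$-valued solutions.
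\end{rem}

Both directions of the correspondence come from the next lemma.

\begin{lem}\label{ito}
Let $Z$ and $Y$ be continuous adapted processes in $G^\al$ and $H^\al$,
respectively, which satisfy \eqref{fwd}.
\begin{enumerate}
\item[\rm(a)] Almost surely, $Z_s\in\GV$ for all $s$ if and only if the $C^1$
field $u_s=Y_s\circ Z_s^{-1}$ is divergence-free for all $s$.
\item[\rm(b)] If $(y,q)$ is a strong solution of \eqref{ns} on
$[t_1,T]\subset[t,T]$, then on that interval, in $H^\al$,
\begin{equation}\label{key}
d(y\circ Z)=\bigl[-\nab q\circ Z+(\nab y\circ Z)(Y-y\circ Z)\bigr]ds
+\sum_j\bigl((\nab y)\sg_j\bigr)\circ Z\,dW^j .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The value and the gradient at a point $\te$ are bounded linear functions on
$H^\al$, so they commute with the integrals.

(a) The matrix $J_s=\nab Z_s(\te)$ satisfies
\[
dJ=\nab u_s(Z_s(\te))\,J\,ds+\sum_j\nab\sg_j(Z_s(\te))\,J\,dW^j .
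\]
By Lemma~\ref{noise}, the determinant is constant on each line
$a\mapsto J+a(\nab\sg_j)J$. Hence the noise contributes neither a first nor a
second order term to It\^o's formula for $\det J$, and
\[
\det\nab Z_s(\te)=\exp\int_t^s(\dv u_r)(Z_r(\te))\,dr .
\]
By continuity this holds a.s.\ for all $(s,\te)$ at once. The integrand is
continuous, and (a) follows.

(b) The functions $\nab^2y$ and, by \eqref{ns}, $\partial_sy$ are continuous in
time with values in $H^{\al-1}\subset C^0$. So the finite-dimensional It\^o
formula applies to $y(s,Z_s(\te))$. By Lemma~\ref{noise} its drift is
$\partial_sy+\nu\Delta y+(\nab y)Y_s(\te)$, evaluated at $Z_s(\te)$. Since
$\partial_sy+\nu\Delta y=-\nab q-(\nab y)y$, we get \eqref{key} at the point
$\te$. By Lemma~\ref{comp}, $y\circ Z$ and all the integrands in \eqref{key}
are continuous in $H^\al$. An identity between continuous $H^\al$-valued
processes which holds at a countable dense set of points $\te$ holds in
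$H^\al$.
\end{proof}

\section{Constructing a solution of the FBSDEs}

\subsection{The forward SDE}

We use Picard's theorem in the following form \cite[Chapter~7]{DZ}. An SDE in a
separable Hilbert space, whose coefficients are predictable, bounded and
uniformly Lipschitz in the unknown, has a unique continuous adapted solution.

\begin{thm}\label{flow}
Let $y\in C([t,T];H^{\al+1})$ be divergence-free. The equation
\begin{equation}\label{sde}
dZ_s=y(s)\circ Z_s\,ds+\sum_j\sg_j\circ Z_s\,dW^j_s,\qquad Z_t=e,
\end{equation}
has a unique continuous adapted solution in $G^\al$, and this solution stays in
$\GV$. There is a random variable $\Lambda$, with all moments finite, such that
$\|Z_s-e\|_\al\le\Lambda$ and $\|f\circ Z_s\|_\al\le\Lambda\|f\|_\al$ for all
$s\in[t,T]$ and $f\in H^\al$.
\end{thm}

\begin{proof}
Take $B$ and $K$ from Lemma~\ref{comp} with $g_0=e$. Let $\delta$ be the radius
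of $B$, and let $\Pi$ be the nearest-point projection onto $B$. Put $\tau_0=t$
and $Z_t=e$. Given a stopping time $\tau_i\le T$, Picard's theorem and
Lemma~\ref{comp} give an $H^\al$-valued solution of
\begin{equation}\label{piece}
\xi^i_s=\int_t^s\mathbf 1_{\{r>\tau_i\}}\Bigl[y(r)\circ\Pi(e+\xi^i_r)\,dr
+\sum_j\sg_j\circ\Pi(e+\xi^i_r)\,dW^j_r\Bigr].
\end{equation}
Let $\tau_{i+1}$ be the first time at which $\|\xi^i_s\|_\al=\delta$, or $T$ if
there is none, and set
\[
Z_s=(e+\xi^i_s)\circ Z_{\tau_i},\qquad \tau_i\le s\le\tau_{i+1}.
\]
On this interval $\Pi$ has no effect, and $Z_s$ is a composition of $i+1$
elements of $B$. The linear operator $f\mapsto f\circ Z_{\tau_i}$ on $H^\al$ is
$\F_{\tau_i}$-measurable and has norm at most $K^i$. It therefore passes under
integrals over $[\tau_i,s]$: this is clear for step integrands, and extends by
the It\^o isometry. Applying it to \eqref{piece} gives \eqref{sde} on
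$[\tau_i,\tau_{i+1}]$.

We now count the pieces. On $[\tau_i,\tau_{i+1}]$ the drift of
$\|\xi^i_s\|_\al^2$ is at most $c\delta^2$, with a constant $c$ independent of
$i$. For any $\lambda>0$, It\^o's formula for
$\exp(-\lambda(s-\tau_i))\|\xi^i_s\|_\al^2$ gives
\[
\E\bigl[\exp(-\lambda(\tau_{i+1}-\tau_i))\,\mathbf 1_{\{\tau_{i+1}<T\}}
\bigm|\F_{\tau_i}\bigr]\le c\int_0^\infty\exp(-\lambda r)\,dr=\frac c\lambda .
\]
Iterating, we get $\PP(\tau_i<T)\le\exp(\lambda T)(c/\lambda)^i$. Since
$\lambda$ is arbitrary, $\kappa=\min\{i:\tau_i=T\}$ has all exponential
moments. Thus $Z$ is defined on $[t,T]$, and we may take
$\Lambda=(1+\delta\kappa)K^\kappa$.

The solution preserves volume by Lemma~\ref{ito}(a). It is unique because, at
each point $\te$, \eqref{sde} is an SDE in $\R^2$ with Lipschitz coefficients.
\end{proof}

\subsection{The backward SDE}

\begin{thm}\label{direct}
Let $(y,p)$ be a strong solution of \eqref{ns} on $[t,T]$, and let $Z$ solve
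\eqref{sde}. Then
\begin{equation}\label{triple}
Z_s,\qquad Y_s=y(s)\circ Z_s,\qquad
X^j_s=\bigl((\sg_j,\nab)y(s)\bigr)\circ Z_s
\end{equation}
is a solution of \eqref{fwd}--\eqref{bwd}, with $Y_s\in T_{Z_s}\GV$. The
suprema in $s$ of $\|Z_s-e\|_\al$, $\|Y_s\|_\al$ and $\|X^j_s\|_\al$ have all
moments finite.
\end{thm}

\begin{proof}
Equation \eqref{fwd} is \eqref{sde}. Since $Y-y\circ Z=0$ and $y(T)=h$, formula
\eqref{key} with $q=p$, integrated over $[s,T]$, is \eqref{bwd}. The moment
bounds, and with them \eqref{int}, follow from Theorem~\ref{flow}, because $y$
and $(\nab y)\sg_j$ are bounded in $H^\al$. Tangency means $\dv y=0$.
\end{proof}

Taking the expectation in \eqref{bwd} at $s=t$ gives the representation
\cite[Theorem~7]{CS}:
\[
y(t)=\E\Bigl[h\circ Z_T+\int_t^T\nab p(r)\circ Z_r\,dr\Bigr].
\]

\section{Constructing the Navier--Stokes solution from a solution of the FBSDEs}

\subsection{Short time intervals}

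\begin{thm}\label{converse}
There is $T_0>0$, depending only on $\nu$, $\al$ and $\|h\|_{\al+1}$, with the
following property. Let $T<T_0$, and suppose that \eqref{fwd}--\eqref{bwd} has
a solution $(Z^t,Y^t,X^t)$ on $[t,T]$ for every $t\in(0,T)$. Then there is a
deterministic, divergence-free $y\in C([0,T];H^{\al+1})$ such that $(y,p)$
solves \eqref{ns} on $[0,T]$ and, for every $t$, almost surely
\[
Y^t_s=y(s)\circ Z^t_s\quad\text{for all } s\in[t,T].
\]
\end{thm}

No continuity of $p$ in time is assumed. Lemma~\ref{local} produces $y$, and
Lemma~\ref{compare} identifies it with the given processes.

\begin{lem}\label{local}
For every $\rho>0$ there is $T_0>0$ such that \eqref{ns} has a strong solution
$(y,q)$ on $[t,T]$ whenever $\|h\|_{\al+1}\le\rho$ and $T-t\le T_0$.
\end{lem}

\begin{proof}
Let $P$ be the $L_2$-orthogonal projection onto divergence-free fields, and let
$S_a$ be the heat semigroup generated by $\nu\Delta$. Both are Fourier
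multipliers of norm one on each $H^m$, and
$\|S_af\|_{\al+1}\le Ca^{-1/2}\|f\|_\al$ for bounded $a>0$. Consider the
equation
\begin{equation}\label{mild}
y(s)=S_{T-s}h+\int_s^TS_{r-s}P\bigl[(\nab y(r))y(r)\bigr]dr .
\end{equation}
We have $\|(\nab u)v\|_\al\le C\|u\|_{\al+1}\|v\|_{\al+1}$. So on the ball of
radius $2\rho$ in $C([t,T];H^{\al+1})$, the right-hand side of \eqref{mild} has
norm at most $\rho+C\rho^2\sqrt{T_0}$ and Lipschitz constant at most
$C\rho\sqrt{T_0}$. For small $T_0$ it is a contraction of this ball. Its fixed
point $y$ is divergence-free. Define $q\in C([t,T];H^{\al+1})$, of mean zero,
by $\nab q=(P-I)[(\nab y)y]$. On each Fourier coefficient, \eqref{mild} is the
variation of constants formula for \eqref{ns} with pressure $q$.
\end{proof}

\begin{lem}\label{compare}
Let $(Z,Y,X)$ solve \eqref{fwd}--\eqref{bwd} on $[t,T]$ with pressure $p$, and
let $(y,q)$ be a strong solution of \eqref{ns} on $[t_1,T]\subset[t,T]$. Then,
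on $[t_1,T]$, almost surely $Y_s=y(s)\circ Z_s$ for all $s$, while
$X^j_s=((\nab y(s))\sg_j)\circ Z_s$ and $\nab p(s)=\nab q(s)$ for almost
all $s$.
\end{lem}

\begin{proof}
We have $\|\nab p(r)\|_\infty\le C\|\nab p(r)\circ Z_r\|_\al$, which is
integrable in $r$ because the integral in \eqref{bwd} exists. By \eqref{int},
the stochastic integral in \eqref{bwd} is an $L_2$-valued martingale. Taking
the conditional expectation with respect to $\F_s$ gives
\begin{equation}\label{bound}
\|Y_s\|_\infty\le M:=\|h\|_\infty+\int_t^T\|\nab p(r)\|_\infty\,dr<\infty .
\end{equation}

Put $D=Y-y\circ Z$ and $R^j=X^j-((\nab y)\sg_j)\circ Z$. Subtracting
\eqref{key} from \eqref{bwd}, we obtain
\begin{equation}\label{diff}
dD=-\bigl[\nab(p-q)\circ Z+(\nab y\circ Z)D\bigr]ds+\sum_jR^j\,dW^j,
\qquad D_T=0 .
\end{equation}
By Lemma~\ref{ito}(a), $u_s=Y_s\circ Z_s^{-1}$ is divergence-free. Since $Z_s$
preserves volume,
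\[
\bigl\langle D_s,\nab(p-q)(s)\circ Z_s\bigr\rangle
=\bigl\langle u_s-y(s),\nab(p-q)(s)\bigr\rangle=0 .
\]
Apply It\^o's formula to $\|D_s\|_0^2$. The stochastic integral has mean zero,
because $D$ is bounded by \eqref{bound} and $R$ satisfies \eqref{int}. With
$L=\sup|\nab y|$ we get
\[
\E\|D_s\|_0^2+\E\int_s^T\sum_j\|R^j_r\|_0^2\,dr
=2\,\E\int_s^T\langle D,(\nab y\circ Z)D\rangle\,dr
\le2L\int_s^T\E\|D_r\|_0^2\,dr .
\]
Gronwall's lemma and continuity give $D=0$, and hence $R=0$ almost everywhere.
Now \eqref{diff} says that $\int_s^T\nab(p-q)(r)\circ Z_r\,dr=0$ for all $s$.
Thus $\nab p(s)=\nab q(s)$ for almost all $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Lemma~\ref{local} gives $T_0$ and a strong solution $(y,q)$ on $[0,T]$. For
each $t\in(0,T)$, Lemma~\ref{compare} with $t_1=t$ gives $Y^t=y\circ Z^t$, and
$\nab p=\nab q$ almost everywhere on $[t,T]$. Hence $\nab p=\nab q$ almost
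everywhere on $[0,T]$, and $(y,p)$ solves \eqref{ns}.
\end{proof}

Lemma~\ref{compare} and the uniqueness in Theorem~\ref{flow} also give the
following.

\begin{cor}
In Theorem~\ref{direct}, the triple \eqref{triple} is the only solution of
\eqref{fwd}--\eqref{bwd}.
\end{cor}

\subsection{Arbitrary time intervals}

The correspondence of \cite{CS} is now proved. The bound \eqref{bound} gives
more, since it prevents blow-up of $y$.

\begin{thm}\label{long}
Let $T>0$ be arbitrary.
\begin{enumerate}
\item[\rm(a)] If \eqref{fwd}--\eqref{bwd} has a solution for one $t\in[0,T)$,
then \eqref{ns} has a strong solution $(y,q)$ on $[t,T]$, and the conclusions
of Lemma~\ref{compare} hold on all of $[t,T]$.
\item[\rm(b)] In Theorem~\ref{converse}, the condition $T<T_0$ may be replaced
by $\int_0^T\|\nab p(r)\|_\infty\,dr<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (b) put $t=0$. In both cases define $M$ by \eqref{bound}. Suppose that
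$y$ solves \eqref{mild} in $C([t_1,T];H^{\al+1})$, where $t<t_1<T$. Apply
Lemma~\ref{compare} and \eqref{bound} to the given solution of the FBSDEs, or
in case (b) to the one starting at $t_1$. This gives $\|y(s)\|_\infty\le M$.
Since $(\nab y)y=\dv(yy^\tp)$, \eqref{moser} and \eqref{mild} yield
\[
\|y(s)\|_{\al+1}\le\|h\|_{\al+1}
+CM\int_s^T(r-s)^{-1/2}\|y(r)\|_{\al+1}\,dr .
\]
Choose $\lambda>0$ with $CM\sqrt{\pi/\lambda}\le\frac12$. Multiply by
$\exp(-\lambda(T-s))$ and take the supremum over $s$. We obtain
\[
\|y(s)\|_{\al+1}\le2\exp(\lambda T)\|h\|_{\al+1},
\]
a bound independent of $t_1$. Lemma~\ref{local}, with terminal value $y(t_1)$,
therefore extends $y$ by steps of fixed length until it reaches $t$. We
conclude by Lemma~\ref{compare}, as before.
\end{proof}

\section{Appendix: the $n$-dimensional torus}

On $\T^n$, let $\al>\frac n2+1$ be an integer, and define $\Z_n^+$ and $c_N$ as
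before. For each $k$ choose mutually orthogonal vectors
$\bar k^1,\dots,\bar k^{n-1}$ of length $|k|$, orthogonal to $k$. The fields
$\sg_j$ are now $\epsilon$ times the $n$ coordinate vectors, together with the
cosine and sine fields of Section~2 in which $\bar k$ is replaced by each
$\bar k^i$. The constant $\epsilon$ is defined by
\[
\epsilon^2\Bigl(1+\frac{n-1}{n}\,c_N\Bigr)=2\nu .
\]
Since $\sum_i\bar k^i(\bar k^i)^\tp=|k|^2I-kk^\tp$, the proof of
Lemma~\ref{noise} applies, with $\tr S=(n-1)c_N$. The embedding
$H^{\al-1}\subset C^0$ and inequalities \eqref{prod}, \eqref{moser} remain
valid, and no other step depends on the dimension. Thus
Theorems~\ref{flow}--\ref{long} hold on $\T^n$. In particular, in every
dimension, the FBSDEs are solvable on $[t,T]$ for some pressure if and only if
\eqref{ns} has a strong solution on $[t,T]$.

\end{document}
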